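\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cY}{\mathcal Y}
\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
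\newcommand{\fU}{\mathfrak U}\newcommand{\fV}{\mathfrak V}
\newcommand{\Qpre}{\fQ^{\mathrm{pre}}}
\newcommand{\git}{/\!\!/}
\newcommand{\ST}{\overline{\mathrm{ST}}_R}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Isom}{Isom}

\title{Semistable Quasimaps on the Wall for Arbitrary GIT Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stephens proved that the stack of semistable quasimaps to projective space on a wall has a proper good moduli space, and expected the same for all GIT targets, including orbifolds. We show that this holds at every wall exactly when each stabilizer of the group action has a torus as its identity component. The good moduli space is then projective over the affine quotient. For the remaining targets, no other open condition on prestable quasimaps repairs the statement. Instead, for every target, a second stability parameter divides the wall into finitely many walls, each with a projective good moduli space and a pair of $\Theta$-stratifications. For Grassmannians we determine the least possible number of steps.
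\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A curve counting theory for a space $X$ rests on a compactification of the moduli of maps from smooth curves to $X$. When $X$ is a GIT quotient of an affine variety $W$ by a reductive group $G$, there is such a compactification for each positive rational number $\epsilon$, the stack of $\epsilon$-stable quasimaps \cite{Tod11,CKM14,CCK15}. For large $\epsilon$ it is the stack of stable maps. As $\epsilon$ decreases through a wall $\epsilon_0=1/m$, rational tails of degree $m$ are traded for basepoints of length $m$. The effect on the invariants is known for all targets \cite{Zho22,ZZ20}. This paper is about the relation between the moduli stacks $\fQ^+$ and $\fQ^-$ on the two sides of the wall.

\paragraph{Wall-crossing through a good moduli space.}
Allowing both tails of degree $m$ and basepoints of length $m$ gives an Artin stack $\fQ\supset\fQ^+\cup\fQ^-$ of $\epsilon_0$-semistable quasimaps. For $X=\bP^N$, Stephens \cite[Theorems A and B]{Ste26} proved that $\fQ$ has a proper good moduli space, and that $\fQ^+$ and $\fQ^-$ are the semistable loci of two $\Theta$-stratifications in the sense of \cite{HL14}. The introduction of \cite{Ste26} states the expectation that these results extend to all GIT targets, including orbifolds.

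There is an obstruction, already visible for Grassmannians of rank two at $m=2$. On a tail with coordinate $y$, consider the quasimaps given by the matrices
\[
\begin{pmatrix}y&1\\0&y\end{pmatrix},\qquad
\begin{pmatrix}y&0\\0&y\end{pmatrix},\qquad
\begin{pmatrix}y^2&0\\0&1\end{pmatrix},
\]
padded with zero columns. Rescaling $y$ in one direction degenerates the first to the second. Rescaling in the other direction degenerates it to the third. This gives a point of $\fQ$ with two closed points in its closure, which a good moduli space forbids.

\paragraph{Main results.}
A \emph{target} is a triple $(W,G,\theta)$, where $W$ is an irreducible affine $G$-variety and $\theta$ is a character with $W^{ss}=W^s\ne\emptyset$. The quotient $X=[W^s/G]$ may be an orbifold and may be singular. Put $X_0=\Spec\bC[W]^G$. We consider quasimaps of genus $g$ and degree $d$ with $n$ markings, always with $2g-2+n+d/m>0$. The stack $\fQ$ is of finite type with affine diagonal (Proposition~\ref{P:proper}). Our first theorem says exactly how far Stephens's results extend.

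\begin{thmA}[= Theorem \ref{T:dichotomy}]
For a target $(W,G,\theta)$ the following are equivalent.
\begin{enumerate}
\item For all $g,n,d,m$, the stack $\fQ$ has a good moduli space.
\item For all $g,n,d,m$, the stack $\fQ$ has a good moduli space projective over $X_0$, and $\fQ^+$ and $\fQ^-$ are the semistable loci of two $\Theta$-stratifications of $\fQ$.
\item For all $g,n,d,m$, some finite type open substack of the stack of prestable quasimaps contains $\fQ^+\cup\fQ^-$, has affine diagonal, and has a separated good moduli space.
\item For every $w\in W$, the identity component of the stabilizer $G_w$ is a torus.
\end{enumerate}
\end{thmA}

So the expectation holds for all abelian quotients, such as toric orbifolds and their complete intersections. It fails whenever $G$ fixes a point of $W$ and its identity component $G^0$ is not abelian. Theorem~\ref{T:criterion} decides the existence of a good moduli space at an individual wall.

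The second theorem gives a replacement valid for every target. Fix an embedding $G\subset SL(V)$. To a tail $T$ of degree $m$ we attach a rational number $e(T)$, its \emph{energy}, computed from the splitting type of the associated vector bundle. A basepoint $p$ of length $m$ has an energy $e(p)$, computed from its elementary divisors. For $c\in\bQ$ let $\fQ^c\subset\fQ$ be the locus where
\[
e(T)\le c\ \text{ for all such }T,\qquad e(p)\ge c\ \text{ for all such }p .
\]
Only finitely many energies occur in $\fQ$. We call them the \emph{critical values}.

\begin{thmB}[= Theorem \ref{T:gms} + Theorem \ref{T:theta}]
For every target and every $c\in\bQ$, the locus $\fQ^c$ is an open substack of $\fQ$ with a good moduli space projective over $X_0$. Moreover:
\begin{enumerate}
\item $\fQ^c=\fQ^-$ for $c\ll0$, and $\fQ^c=\fQ^+$ for $c\gg0$.
\item If $c$ is not critical, $\fQ^c$ is a Deligne--Mumford stack, proper over $X_0$.
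\item If $c$ is critical and $0<\delta\ll1$, then $\fQ^{c-\delta}$ and $\fQ^{c+\delta}$ are the semistable loci of two $\Theta$-stratifications of $\fQ^c$, defined by explicit classes in $H^2$ and $H^4$.
\end{enumerate}
\end{thmB}

Define a \emph{factorization of length $\ell$} of the wall-crossing to be a chain
\[
\fQ^-=\fV_0\subset\fU_1\supset\fV_1\subset\cdots\subset\fU_\ell\supset\fV_\ell=\fQ^+
\]
of open substacks of $\fQ$, each containing $\fQ^+\cap\fQ^-$ and having a good moduli space proper over $X_0$. By Theorem B one always exists. For Grassmannians we find the shortest.

\begin{thmC}[= Proposition \ref{P:lower} + Proposition \ref{P:upper}]
Let $X=\Gr(r,N')$, presented as a quotient by $GL_r$. Assume $r\ge2$, $2\le m\le d$ and $2g-2+n\ge0$. Then $\fQ$ has no good moduli space, and there is no open substack as in Theorem A(3). The least length of a factorization is the number of elements in a longest chain, for the dominance order, of partitions of $m$ with at most $r$ parts. For $r=2$ this is $\lfloor m/2\rfloor+1$.
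\end{thmC}

For the shortest factorization we prove that the good moduli spaces are proper. We do not claim that they are projective.

\paragraph{Plan of the paper.}
Section~\ref{S:prelim} fixes notation and states the results we quote. Section~\ref{S:local} presents $\fQ$ locally as a torus quotient. Section~\ref{S:energy} defines the energy and identifies it with a Hilbert--Mumford weight. Theorem B is proved in Sections~\ref{S:gms} and~\ref{S:theta}, Theorem A in Section~\ref{S:targets}, and Theorem C in Section~\ref{S:grass}.

\paragraph{Related work.}
The closest work is \cite{Ste26}, whose proof verifies valuative criteria by blowing up families of curves. Our charts can be viewed as a universal form of those blowups. They also extend the genus zero description of the wall-crossing for $\bP^N$ by weighted blowups in \cite{MM07}. We do not use the main theorems of \cite{Ste26}. For general targets, the stack $\fQ$ and its constant tails appear in Zhou's construction of a master space \cite{Zho22}. Hattori \cite{Hat26} and Hattori--Maeda \cite{HM26} prove projectivity for quasimaps to the quotient of a cone by $\bG_m$. The Artin stacks in \cite{HM26} occur in genus zero, when the adjoint divisor has total degree at most zero, so they lie outside our range.

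Proposition~\ref{P:ample} is a version of the positivity of the determinant bundle on the affine Grassmannian, which is used for gauged maps in \cite{HLH23}. Given the charts, Theorem B follows the pattern of variation of GIT \cite{Tha96,DH98}. In Section~\ref{S:grass} we use the idea of Bia\l ynicki-Birula and Sommese \cite{BBS83} of cutting a poset of fixed loci to obtain proper quotients.

\paragraph{Conventions and Notation.}
The ground field is $\bC$, and $G$ need not be connected. We write $R=\bC[[\pi]]$ and $K=\bC((\pi))$, and adjoin roots of $\pi$ without comment. A \emph{limit} of a $K$-point is an extension to an $R$-point. DM stands for Deligne--Mumford.

\section{Preliminaries on Quasimaps to GIT Quotients}\label{S:prelim}

The stack $X$ is DM and proper over $X_0$. Replacing $\theta$ by a multiple only rescales $\epsilon$. So we assume that semi-invariants $f_0,\dots,f_N$ of weight $\theta$ generate the graded ring of semi-invariants over $\bC[W]^G$. They embed the coarse space $\underline X$ in $\bP^N\times X_0$.

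A \textbf{prestable quasimap} is a representable map $u:C\to[W/G]$ from a twisted $n$-pointed curve, such that the points not mapping to $X$ are finite in number and distinct from the nodes and markings. These points are its basepoints. From $\theta$ and the $f_j$ we get a line bundle $L$ with sections $s_0,\dots,s_N$ on the coarse curve $\underline C$, that is, a prestable quasimap to $\bP^N$. The degree of $u$ is $\deg L$. The length of a basepoint is the common vanishing order of the $s_j$. The quasimap is \textbf{$\epsilon$-stable} if $\omega_{\log}\otimes L^\epsilon$ is ample and all lengths are at most $1/\epsilon$.

\begin{defn}
Let $\epsilon_0=1/m$. A prestable quasimap is \textbf{$\epsilon_0$-semistable} if all lengths are at most $m$ and $\omega_{\log}\otimes L^{\epsilon_0+\delta}$ is ample for $0<\delta\ll1$. An \textbf{$m$-point} is a basepoint of length $m$. An \textbf{$m$-tail} is a smooth rational component of degree $m$ with one node and no markings. An $m$-tail is \textbf{constant} if it contains an $m$-point.
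\end{defn}

On a constant tail the $s_j$ are proportional. So it has only one basepoint, and its map to $\underline X$ is constant.

Let $\Qpre$ be the stack of prestable quasimaps of type $(g,n,d)$, and $\fQ\subset\Qpre$ the open substack of $\epsilon_0$-semistable ones. The open substack $\fQ^-$ without $m$-tails is the $\epsilon_0$-stable locus. The open substack $\fQ^+$ without $m$-points is the $(\epsilon_0+\delta)$-stable locus. We write $\fP$ and $\fP^\pm$ for these stacks when the target is $\bP^N$. All of these conditions depend only on the induced quasimap to $\bP^N$, and there is a morphism
\[
\iota:\fQ\longrightarrow\fP\times X_0 .
\]

We will use the following results.
\begin{enumerate}
\item[(F1)] $\Qpre$ is algebraic and locally of finite type. For each $\epsilon$, the $\epsilon$-stable locus is DM and proper over $X_0$ \cite[Theorem 2.7 and \S2.4]{CCK15}.
\item[(F2)] The coarse space of $\fP^-$ is projective \cite[Theorem 1.1]{HM26}; see \cite{Hat26} for $n=0$. This is needed only to improve ``proper'' to ``projective''.
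\item[(F3)] In a finite type stack with a good moduli space, the closure of a $\bC$-point contains a unique closed point \cite[Theorem 4.16]{Alp13}. Suppose also that the diagonal is affine. If the good moduli space is proper, every $K$-point has a limit. If it is separated, the stack is $S$-complete \cite[Theorem A]{AHLH23}. Thus two limits of a $K$-point, viewed as a map from the complement of the origin in
\[
\ST=[\Spec(R[s,s']/(ss'-\pi))/\bG_m],
\]
extend to a map from $\ST$. Here $s$ and $s'$ have weights $1$ and $-1$.
\item[(F4)] On a finite type stack with affine diagonal and a good moduli space, a line bundle and a positive definite class in $H^4(-,\bQ)$ define a $\Theta$-stratification \cite[Theorem 4.1.3]{HL20}; see also \cite[\S5.6]{HL14}.
\end{enumerate}

The next lemma lets us compute limits locally on the curve.

\begin{lem}\label{L:unique}
Let $Z$ be a regular scheme, flat over a discrete valuation ring. Let $u,u':Z\to[W/G]$ send the generic points of the special fibre into $X$. Then any isomorphism between $u$ and $u'$ on the generic fibre extends to $Z$.
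\end{lem}
\begin{proof}
It extends in codimension one because $X$ is separated. It then extends everywhere because $\Isom(u,u')$ is affine over the normal scheme $Z$.
\end{proof}

\section{Local Structure of the Moduli Stack}\label{S:local}

\subsection{Charts for Quasimaps to Projective Space}

For a family $(C,L,s)$ in $\fP$, the bundle $\omega_{\log}^m\otimes L$ is nef on the fibres and has positive total degree. It has degree zero exactly on the $m$-tails. It defines a contraction $f:C\to\bar C$ of these tails to smooth points, compatible with base change, with $Rf_*\cO=\cO$; see \cite[Proposition 2.21]{Tod11} and \cite[\S3.2]{Ste26}. The bundle $\omega_f=\omega_C\otimes f^*\omega_{\bar C}^{-1}$ has degree $-1$ on each contracted tail and has a canonical section $df$. So $L\otimes\omega_f^m$ descends to a bundle $\bar L$ with sections $\bar s_j=s_j\,(df)^m$. This defines the contraction morphism $\fP\to\fP^-$, which turns each $m$-tail into an $m$-point.

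\begin{prop}\label{P:chart}
Let $o\in\fP^-(\bC)$ have exactly $k$ $m$-points, and put $\bT=\bG_m^k$. There are an affine \'etale neighbourhood $S\to\fP^-$ of $o$, disjoint sections $\sigma_1,\dots,\sigma_k$ of the curve over $S$, and functions $B_{ijl}$ on $S$, such that
\[
\fP\times_{\fP^-}S\cong[\Spec A/\bT],\qquad A=\cO(S)[t_i,b_{ijl}]\big/(t_i^{\,l}b_{ijl}-B_{ijl}).
\]
Here $1\le i\le k$, $0\le j\le N$, $1\le l\le m$ and $(j,l)\ne(0,1)$. Moreover:
\begin{enumerate}
\item The curve over $\Spec A$ has an \'etale coordinate $y_i$ above $\sigma_i$, and $\tau\in\bT$ acts by $(t_i,b_{ijl},y_i)\mapsto(\tau_it_i,\tau_i^{-l}b_{ijl},\tau_i^{-1}y_i)$.
\item There is an $m$-tail $T_i$ above $\sigma_i$ if and only if $t_i=0$. In that case $y_i$ identifies the complement of its node with $\bA^1$.
\item There is an $m$-point $p_i$ above $\sigma_i$ if and only if $b_i:=(b_{ijl})_{j,l}$ vanishes. In that case it lies at $y_i=0$.
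\item There are no other $m$-tails or $m$-points.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the sections.} After a linear change of coordinates, $\bar s_0$ vanishes to order exactly $m$ at each $m$-point of $o$. Near the $i$th one, trivialize $\bar L$ and choose a relative \'etale coordinate $x_i$. The locus $\partial_{x_i}^{m-1}\bar s_0=0$ is \'etale over the base there. After shrinking $S$ in the \'etale topology it is a section $\sigma_i$, and we translate $x_i$ to vanish on $\sigma_i$. Let $B_{ijl}$ be the Taylor coefficient of $x_i^{m-l}$ in $\bar s_j$. Then $B_{i01}=0$, and we may assume that the coefficient of $x_i^m$ in $\bar s_0$ is a unit. The locus of $m$-points is closed in the curve, so after shrinking $S$ it lies in $\bigcup\sigma_i$.

An object of the fibre product over an affine $S$-scheme $Z$ is a contraction $f:C\to\bar C_Z$, together with sections $s_j$ of $f^*\bar L\otimes\omega_f^{-m}$ such that $s_j(df)^m=\bar s_j$. The map $f$ is an isomorphism away from the $\sigma_i$. So we may treat each $i$ separately, and we drop it from the notation. Let $U\subset\bar C_Z$ be an affine neighbourhood of $\sigma$ on which $x$ cuts out $\sigma$.

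\emph{Step 2: the standard families.} For $t\in\cO(Z)$ put
\[
U^t=\{xv_0=tv_1\}\subset U\times\bP^1_{[v_0:v_1]},\qquad y=v_1/v_0 .
\]
This is a flat family of nodal curves, with a tail where $t=0$, and $x=ty$. By adjunction $\omega_f=\cO(-1)$ and $df=t/v_0=x/v_1$. Since $\cO(U)=\cO(Z)\oplus x\cO(U)$, every section of $\cO(m)$ on $U^t$ is uniquely of the form
\begin{equation}\label{E:normal}
Fv_1^m+\sum_{l=1}^m b_lv_0^lv_1^{m-l},\qquad F\in\cO(U),\quad b_l\in\cO(Z).
\end{equation}
Its product with $(df)^m$ is $Fx^m+\sum t^lb_lx^{m-l}$. So the lifts of the $\bar s_j$ correspond to the solutions of $t^lb_{jl}=B_{jl}$. For $j=0$ the function $F$ is a unit along $\sigma$. Hence the node is not a basepoint, and every lift is semistable. Imposing $b_{01}=0$ gives the family over $\Spec A$. Assertions (2)--(4) follow. For (3), note that $s_0$ is a multiple of $(y-y(p))^m$ on a constant tail, so $b_{01}=0$ forces $y(p)=0$.

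\emph{Step 3: every family is locally standard.} This is clear near a fibre without a tail. Near a fibre with a tail, choose \'etale locally on $Z$ a section $\sigma'$ of $C$ through a smooth point of the tail. Put $x'=x(f\circ\sigma')\in\cO(Z)$. Let $v_1$ be the canonical section of $\cO(\sigma')$. As $R^1f_*\cO=0$, there is a section $v_0$ of $\cO(\sigma')$ over $f^{-1}(U)$ which generates along $\sigma'$. Then $(x-x')v_0=tv_1$ for some $t\in\cO(U)$. Shrinking $U$ and changing $v_0$ by a multiple of $v_1$, we arrange that $t\in\cO(Z)$. We get a map $f^{-1}(U)\to\{(x-x')v_0=tv_1\}$. It is an isomorphism on the given fibre, hence on a neighbourhood by flatness.

We are still free to translate $y=v_1/v_0$ by a function on $Z$, changing $x'$ accordingly. On the tail, $\partial_y^{m-1}s_0$ is a polynomial of degree one. So \'etale locally on $Z$ a translation makes $b_{01}=0$. Then $\partial_x^{m-1}\bar s_0$ vanishes at $x=x'$, which forces $x'=0$.

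\emph{Step 4: isomorphisms.} An isomorphism $U^t\cong U^{t'}$ over $U$ preserves $\omega_f$ and $df$. By \eqref{E:normal} for $\cO(1)$, it is given by $v_0'=\tau v_0$ and $v_1'=v_1+av_0$, where $\tau\in\cO(Z)^\times$, $t'=\tau t$, $a\in\cO(Z)$ and $ta=0$. If it respects $s_0$, then $b_{01}=\tau b'_{01}+maF(\sigma)$. So $a=0$ for standard families. The isomorphisms between standard families are therefore exactly the rescalings in (1).
\end{proof}

\begin{cor}\label{C:PN}
We have $A^\bT=\cO(S)$. The stack $\fP$ is of finite type with affine diagonal, and the coarse space of $\fP^-$ is a good moduli space for $\fP$.
\end{cor}
\begin{proof}
The ring $\bC[t_i,b_{ijl}]^\bT$ is the polynomial ring on the $t_i^{\,l}b_{ijl}$. The algebra $A$ is obtained from $\bC[t_i,b_{ijl}]$ by base change from this ring to $\cO(S)$, and torus invariants commute with base change. The rest follows from (F1).
\end{proof}

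\subsection{Charts for a General Target}

\begin{prop}\label{P:proper}
The morphism $\iota$ is proper and relatively DM. In particular, $\fQ$ is of finite type with affine diagonal.
\end{prop}
\begin{proof}
Let $\fP'$ parametrize objects of $\fP$ with $d$ further markings, away from the basepoints, with at least one on each $m$-tail. Then $\fP'\to\fP$ is smooth and surjective, and $\fP'$ is open in the stack $\fP^-_{n+d}$ of $\epsilon_0$-stable quasimaps with $n+d$ markings. Consider the map $\fQ^-_{n+d}\to\fP^-_{n+d}\times X_0$, restricted to the open and closed locus where the new markings are untwisted. By (F1) it is a proper map of DM stacks. Over $\fP'$ it is the pullback of $\iota$. The last assertion follows from Corollary~\ref{C:PN}, since $\iota$ has finite diagonal.
\end{proof}

Let $E$ be the vector bundle on $C$ associated with $G\subset SL(V)$. Put $\widetilde W=GL(V)\times^GW$ and $\widetilde W^s=GL(V)\times^GW^s$. Then $\widetilde W$ is affine and $[W/G]=[\widetilde W/GL(V)]$. So in a frame of $E$, a quasimap is a map to $\widetilde W$. Define a line bundle on $\fQ$ by
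\[
\cD=\bigl(\det R\Gamma(C,E)\bigr)^{-2}.
\]

\begin{prop}\label{P:ample}
A power of $\cD$ descends to an ample bundle on the coarse space of each fibre of $\iota$ over a $\bC$-point.
\end{prop}
\begin{proof}
Ampleness on a proper algebraic space can be checked on a finite cover. So let $Z$ be a normal proper variety, finite over the fibre. We show that $\cD|_Z$ is ample. The family over $Z$ has constant coarse curve $\underline C$. Fix $z_0\in Z$.

Let $C^\circ\subset\underline C$ be a dense open set free of nodes, markings and basepoints. The map $u:C^\circ\times Z\to X$ lifts a fixed map $C^\circ\to\underline X$. So it factors through $(C^\circ\times_{\underline X}X)_{\rm red}$, which is separated and, after shrinking $C^\circ$, \'etale over $C^\circ$. Hence $\Isom(u,u_{z_0})$ is finite \'etale over $C^\circ\times Z$. It has a section over $C^\circ\times\{z_0\}$. The topological fundamental group of a product is the product of the fundamental groups, so it has a section over $C^\circ\times Z$ once $Z$ is replaced by a finite \'etale cover. Thus we may assume that the family is constant on $C^\circ$.

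Let $\cE$ be the pushforward of $E$ to $\underline C\times Z$, and $\cE_0$ its fibre at $z_0$. The sheaf $\cE$ is flat over $Z$ with torsion free fibres, and agrees with $(\cE_0)_Z$ on $C^\circ\times Z$. So for a large effective Cartier divisor $D$ supported on $\underline C\setminus C^\circ$,
\[
\cE_0(-D)_Z\subset\cE\subset\cE_0(D)_Z .
\]
The second inclusion is injective on fibres, so its cokernel is flat over $Z$. This cokernel defines a map from $Z$ to a Grassmannian of quotients of $H^0(\cE_0(D)/\cE_0(-D))$. The bundle $\cD|_Z$ is the pullback of the square of the Pl\"ucker bundle.

It remains to see that this map has finite fibres. On a fibre, both $u|_{C^\circ}$ and the extension of $E$ across the smooth unmarked points are fixed. As $\widetilde W$ is separated, this determines $u$ away from the nodes and markings. At those points, the representable extension to each branch is unique because $X$ is separated, and there are finitely many ways to glue the branches. So only finitely many quasimaps occur.
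\end{proof}

For $S$ as in Proposition~\ref{P:chart}, put $\cY=\fQ\times_\fP\Spec A$, so that $\fQ\times_{\fP^-}S=[\cY/\bT]$. The DM stack $\cY$ is proper over $\Spec A\times X_0$. We call its coarse space $Y$ a \textbf{chart} centred at $o$. The torus $\bT$ acts on $Y$, and a power of any line bundle on $\fQ$ descends to a linearized bundle on $Y$. By Proposition~\ref{P:ample}, $Y$ is a projective scheme over the affine scheme $\Spec A\times X_0$, and $\cD$ is ample on $Y$. Finitely many charts cover $\fQ$.

\section{Types, Energy and Weights}\label{S:energy}

For $\alpha\in\bQ^{\dim V}$, let $y^\alpha$ be the diagonal matrix with entries $y^{\alpha_j}$. Formulas with fractional powers are read on a cover $y=\zeta^\nu$.

Let $p$ be a basepoint with local coordinate $y$. As $X$ is proper over $X_0$, we can write $u=\gamma w$ near $p$, with $\gamma\in GL(V)((\zeta))$ and $w\in\widetilde W^s(\bC[[\zeta]])$. Here $\gamma$ is unique up to multiplication by $GL(V)[[\zeta]]$ on both sides. By the Smith normal form, in suitable frames
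\begin{equation}\label{E:point}
u=y^\alpha\,w(\zeta),\qquad w(0)\in\widetilde W^s .
\end{equation}

Let $T$ be an $m$-tail, with a coordinate $y$ placing the node at $\infty$. A vector bundle on a projective line with at most two orbifold points is a sum of line bundles \cite[Variation 2]{MT12}. So $E|_T=\bigoplus\cO(\alpha_j\cdot\infty)$ with $\alpha_j\in\bQ$. In the corresponding frame over $\bA^1_y$,
\begin{equation}\label{E:tail}
u=y^\alpha\,w(1/\zeta),\qquad w:\bA^1\to\widetilde W,\quad w(0)\in\widetilde W^s .
\end{equation}

Since $X$ is separated, any expression \eqref{E:point} or \eqref{E:tail} determines $\alpha$ up to order. In both cases $\sum\alpha_j=0$, because $G\subset SL(V)$.

\begin{defn}
We call $\alpha$ the \textbf{type} of $p$ or of $T$. Let $q$ be the function which equals $j^2$ at each integer $j$ and is linear between consecutive integers. The \textbf{energy} of $p$ or of $T$ is $e=\sum_jq(\alpha_j)$. An $m$-tail is \textbf{spinning} if $u=y^\alpha w_0$ on $\bA^1_y$ for some coordinate, some frame and some $w_0\in\widetilde W^s$.
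\end{defn}

When $G$ acts freely on $W^s$, the $\alpha_j$ are integers and $e=\sum\alpha_j^2$. A spinning tail is constant, and has the same type as its $m$-point.

We need one more line bundle. An open and closed set of nodes in a family of prestable curves determines a line bundle on the base. \'Etale locally it is the pullback of the corresponding branches of the boundary divisor in the stack of curves. Its fibre is the tensor product, over these nodes, of the two tangent lines. Let $\cN$ be the bundle on $\fQ$ given by the nodes of the $m$-tails of the coarse curve. It is pulled back from $\fP$.

Let $\xi$ be a $\bC$-point of a chart $Y$, and $\rho\in\bZ^k$ a cocharacter of $\bT$. If $\xi_0=\lim_{\tau\to0}\tau^\rho\xi$ exists, the \emph{weight} of a line bundle is the weight of $\rho$ on its fibre at $\xi_0$. By the Hilbert--Mumford criterion, $\xi$ is semistable for an ample bundle if and only if all these weights are nonnegative.

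\begin{prop}\label{P:weights}
The limit $\xi_0$ exists if and only if $\xi$ has an $m$-point $p_i$ whenever $\rho_i>0$, and an $m$-tail $T_i$ whenever $\rho_i<0$. In that case:
\begin{enumerate}
\item If $\rho_i\ne0$, then $\xi_0$ has a spinning tail above $\sigma_i$. Its type is that of $p_i$ if $\rho_i>0$, and that of $T_i$ if $\rho_i<0$. Call its energy $e_i$.
\item If $\rho_i=0$, the $m$-tail and $m$-point above $\sigma_i$, if any, are unchanged.
\item The weight of $\cN$ is $\sum\rho_i$, and the weight of $\cD$ is $\sum\rho_ie_i$.
\end{enumerate}
\end{prop}
\begin{proof}
By properness, the limit exists in $Y$ if and only if it exists in $\Spec A$. This gives the first claim. The limit is the special fibre of a family over $\bC[[\tau^{1/\nu}]]$, for a sufficiently divisible $\nu$. In the coordinate $y=y_i$, the generic fibre is $u(\tau^{\rho_i}y)$. By Lemma~\ref{L:unique} we may use any extension to compute the limit there. This proves (2).

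Put $\varsigma=\tau^{|\rho_i|/\nu}$. If $\rho_i<0$, use \eqref{E:tail}. The generic fibre is isomorphic to
\[
\tau^{-\rho_i\alpha}u(\tau^{\rho_i}y)=y^\alpha w(\varsigma/\zeta).
\]
This map to $\widetilde W$ is regular where $\varsigma\neq0$ and where $y\ne0$, hence everywhere. Its special fibre is the spinning tail $y^\alpha w(0)$.

If $\rho_i>0$, use \eqref{E:point}. In the same way we get the extension $y^\alpha w(\varsigma\zeta)$ on a formal neighbourhood of $\zeta=0$. So the $m$-point of $\xi_0$ has the type of $p_i$. The point $\xi_0$ is its own limit under $-\rho$, so its tail spins by the previous case. This proves (1).

The node of $T_i$ has equation $x_i\cdot y_i^{-1}=t_i$, which gives the weight of $\cN$. For $\cD$, lift a multiple of $\rho$ to automorphisms of $\xi_0$. Away from the tails with $\rho_i\ne0$, these act trivially on the coarse curve. They also act trivially on $E$ there, since $u$ generically lands in a DM stack. By the normalization sequence, only the tails with $\rho_i\neq0$ contribute.

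On such a tail, sections of $E$ transform by $s(y)\mapsto\tau^{-\rho_i\alpha}s(\tau^{\rho_i}y)$. So the monomial $y^l$ in the summand $\cO(\alpha_j\cdot\infty)$ has weight $\rho_i(l-\alpha_j)$. The monomials with $0\le l\le\alpha_j$ form a basis of $H^0$, and those with $\alpha_j<l<0$ form a basis of $H^1$. We have
\[
\sum_{0\le l\le\alpha_j}(\alpha_j-l)-\sum_{\alpha_j<l<0}(\alpha_j-l)=\frac{q(\alpha_j)+\alpha_j}{2},
\]
because both sides are continuous in $\alpha_j$, linear between integers, and equal at integers. Summing over $j$, the tail contributes $-\rho_ie_i/2$ to $\det R\Gamma(C,E)$. This proves (3).
\end{proof}

\begin{cor}\label{C:spin}
Only finitely many energies of $m$-tails and $m$-points occur in $\fQ$. If $\xi\in Y$ has a constant tail $T_i$, then $e(T_i)\le e(p_i)$, and the following are equivalent: $e(T_i)=e(p_i)$; the $i$th factor of $\bT$ fixes $\xi$; the tail $T_i$ spins.
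\end{cor}
\begin{proof}
Each energy is the weight of $\cD$ on a component of the fixed locus of a factor of $\bT$, in one of finitely many charts. If $T_i$ is constant, the orbit of $\xi$ under the $i$th factor has limits in both directions, with weights $e(p_i)$ and $-e(T_i)$. If $\xi$ is not fixed, their sum is a positive multiple of the degree of $\cD$ on the orbit closure, so it is positive. If $\xi$ is fixed, then $T_i$ spins by Proposition~\ref{P:weights}(1). If $T_i$ spins, the energies agree.
\end{proof}

\section{Good Moduli Spaces}\label{S:gms}

\subsection{The Refined Stability Conditions}

\begin{lem}\label{L:git}
Let $\cL$ be a $\bQ$-line bundle on $\fQ$ which is ample on every chart. The semistable loci $Y^{ss}(\cL)$ come from an open substack of $\fQ$, and this substack has a good moduli space projective over $X_0$.
\end{lem}
\begin{proof}
Replace $\cL$ by a power that descends to finitely many charts covering $\fQ$. Let $\Phi:\fQ\to\fP^-\times X_0$ be the natural map and put $\mathcal R=\bigoplus_{j\ge0}\Phi_*\cL^j$. Over $S\times X_0$ this algebra is $\bigoplus_jH^0(Y,\cL^j)^\bT$. It is finitely generated, and its degree zero part is finite over $\cO(S\times X_0)$ because $A^\bT=\cO(S)$. So $\mathcal M=\Proj\mathcal R$ is a DM stack, projective over $\fP^-\times X_0$.

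Take the open substack of $\fQ$ on which the natural map to $\mathcal M$ is defined. Over $S\times X_0$ this map is
\[
[\cY^{ss}/\bT]\longrightarrow[Y^{ss}/\bT]\longrightarrow Y^{ss}\git\bT .
\]
Pushforward along each arrow is exact and preserves the structure sheaf. The same holds for the map from $\mathcal M$ to its coarse space $M$. So $M$ is a good moduli space. A power of $\cO(1)$ descends to $M$ and is ample relative to the coarse space of $\fP^-\times X_0$. Now apply (F2).
\end{proof}

\begin{thm}\label{T:gms}
For each $c\in\bQ$, the locus $\fQ^c$ is open and has a good moduli space projective over $X_0$. It equals $\fQ^-$ for $c\ll0$ and $\fQ^+$ for $c\gg0$. If $c$ is not critical, it is DM and proper over $X_0$.
\end{thm}
\begin{proof}
The bundle $\cD\otimes\cN^{-c}$ is ample on every chart. By Proposition~\ref{P:weights} its weights are
\begin{equation}\label{E:HM}
\sum_{\rho_i>0}\rho_i\bigl(e(p_i)-c\bigr)+\sum_{\rho_i<0}|\rho_i|\bigl(c-e(T_i)\bigr).
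\end{equation}
So its semistable locus is $\fQ^c$, and Lemma~\ref{L:git} applies. For $c$ below all critical values, every $m$-point is allowed and no $m$-tail is. For $c$ above them the reverse holds.

If $c$ is not critical, \eqref{E:HM} is positive on $\fQ^c$ for all $\rho\ne0$. Then every semistable point is stable, and $\bT$ acts properly on $Y^{ss}$. Hence $\fQ^c\to\fP^-\times X_0$ is proper and relatively DM.
\end{proof}

\subsection{A Criterion for the Whole Wall}

\begin{thm}\label{T:criterion}
Fix the target and $g,n,d,m$. The stack $\fQ$ has a good moduli space if and only if every constant tail occurring in $\fQ$ spins. In that case the good moduli space is projective over $X_0$.
\end{thm}
\begin{proof}
Suppose $\xi$ has a constant tail that does not spin. Take a chart centred at the image $o$ of $\xi$, and let the tail be $T_1$. Above each $\sigma_i$ there is an $m$-tail or an $m$-point. So we can choose nonzero $\rho_2,\dots,\rho_k$ such that the limits under $(\pm1,\rho_2,\dots,\rho_k)$ both exist. They are fixed by $\bT$, by Proposition~\ref{P:weights} and Corollary~\ref{C:spin}. The fibre $[\cY_o/\bT]$ is finite over $\fQ$, so they give closed points of $\fQ$. These are distinct, since the sums of the energies of their tails differ by $e(p_1)-e(T_1)>0$. By (F3) there is no good moduli space.

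Now suppose every constant tail spins. We claim that $e(T_i)$ is constant on each connected component $Y'$ of the reduced scheme $\{t_i=0\}\subset Y$. Consider the Stein factorization $Y'\to Z\to\Spec A\times X_0$, with the action of the $i$th factor of $\bT$. Every point of the connected affine scheme $Z$ has a limit as $\tau_i\to\infty$. So $Z$ retracts onto its fixed locus, which is therefore connected. As $Z$ is finite over $\Spec A\times X_0$, this fixed locus is $\{b_i=0\}$. Hence $Y'\cap\{b_i=0\}$ is connected. By hypothesis it is fixed pointwise, so the weight of $\cD$ is constant on it. By Proposition~\ref{P:weights}, this weight is $e(T_i)$ for every point of $Y'$. This proves the claim.

It follows that the nodes of $m$-tails of a given energy $e$ form an open and closed set of nodes. Let $\cN_e$ be its line bundle. It is trivial on each connected component of a fibre of $\iota$, because the coarse curve is constant there. So
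\[
\cL=\cD\otimes\bigotimes_e\cN_e^{-e}
\]
is ample on every chart. The weight of $\cN_e$ is the sum of the $\rho_i$ with $e_i=e$, so all weights of $\cL$ vanish. Thus every point is semistable, and Lemma~\ref{L:git} finishes the proof.
\end{proof}

\section{\texorpdfstring{$\Theta$}{Theta}-Stratifications}\label{S:theta}

A filtration $\Theta=[\bA^1/\bG_m]\to\fQ$ of a $\bC$-point $\xi$ becomes constant in the separated DM stack $\fP^-$. So it lifts to $[\cY/\bT]$ and gives a cocharacter $\rho$ under which $\xi$ has a limit. Conversely, suppose that the limit under $\rho$ exists in $Y$. After replacing $\rho$ by a multiple, the orbit map extends to $\bA^1\to\cY$. The extension is equivariant because $\cY$ is separated, so it is a filtration. We choose signs so that a point is semistable for a line bundle when all its filtrations have nonnegative weight.

For the norm we take, following the approach of \cite[\S6.2]{Ste26},
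\[
\mathbf b=\frac{2\,\mathrm{ch}_2\bigl(R\Gamma(\underline C,L)\bigr)}{1^2+2^2+\dots+m^2}\in H^4(\fQ,\bQ).
\]
As in Proposition~\ref{P:weights}, a tail spinning at rate $\rho_i$ contributes the weights $\rho_i(l-m)$, for $0\le l\le m$, to $R\Gamma(\underline C,L)$. So $\mathbf b$ takes the value $\sum\rho_i^2$. It is positive definite because $\cY$ is DM.

\begin{thm}\label{T:theta}
For a critical value $c$, the pairs $(c_1(\cN),\mathbf b)$ and $(-c_1(\cN),\mathbf b)$ define $\Theta$-stratifications of $\fQ^c$. Their semistable loci are $\fQ^{c-\delta}$ and $\fQ^{c+\delta}$, for $0<\delta\ll1$. If $\fQ$ has a good moduli space, they define $\Theta$-stratifications of $\fQ$ with semistable loci $\fQ^-$ and $\fQ^+$.
\end{thm}
\begin{proof}
The stratifications exist by (F4). The weight of $\cN$ is $\sum\rho_i$. So in $\fQ$, a point is unstable for $\cN$ exactly when it has an $m$-tail, and for $\cN^{-1}$ exactly when it has an $m$-point.

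A filtration of a point of $\fQ^c$ stays in $\fQ^c$ if and only if $e_i=c$ whenever $\rho_i\ne0$. So in $\fQ^c$, a point is unstable for $\cN$ exactly when it has an $m$-tail of energy $c$. It is unstable for $\cN^{-1}$ exactly when it has an $m$-point of energy $c$. The complements of these loci are $\fQ^{c-\delta}$ and $\fQ^{c+\delta}$.
\end{proof}

\section{Targets with a Good Moduli Space on Every Wall}\label{S:targets}

We use the following consequence of Luna's slice theorem \cite{Lun73}. If $v\in W$ has closed orbit and $H=G_v$, then $H$ is reductive, and the fibre of $W\to X_0$ through $v$ is $G\times^HZ$ for an affine $H$-scheme $Z$. In particular, every stabilizer in that fibre is conjugate to a subgroup of $H$.

\subsection{Toral Stabilizers}

\begin{prop}\label{P:toral}
If the identity component of every stabilizer is a torus, then every constant tail spins.
\end{prop}
\begin{proof}
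Put the basepoint at $y=0$ and pull the tail back to $\bP^1_\zeta$. It maps to one fibre $[Z/H]$ of $[W/G]\to X_0$. Since $\bP^1$ is simply connected, the $H$-bundle reduces to the torus $H^0$. So $u=\lambda(\zeta)w(1/\zeta)$, for a cocharacter $\lambda$ of $H^0$ and a map $w:\bA^1\to Z$. There is no other basepoint and the map to $\underline X$ is constant, so $w$ lands in a single $H$-orbit of stable points. Each component of this orbit is a torus, so $w$ is constant. Hence the tail and its $m$-point have the same type, and Corollary~\ref{C:spin} applies.
\end{proof}

\subsection{Colliding Basepoints}

In this subsection $2g-2+n\ge0$. A \textbf{collision} is a $K$-point $\eta$ of $\fQ^+\cap\fQ^-$ which has a limit in $\fQ^-$ with smooth curve and exactly one $m$-point. Take a chart centred at the image of this limit, so that $k=1$, and lift $\eta$ to $Y(K)$ with $t=1$. Since $\fP^-$ is separated, the limits of $\eta$ in $\fQ$ are
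\[
\xi_a=\pi^a\cdot\eta,\qquad a\in\bQ,\quad 0\le a\le a_+:=\min_{j,l}\val(b_{jl})/l .
\]
Here $\xi_0$ is the limit in $\fQ^-$ and $\xi_{a_+}$ is the limit in $\fQ^+$. For $0<a<a_+$, the special fibre of $\xi_a$ has a constant tail. We call $a$ a \textbf{break} if this tail does not spin.

\begin{lem}\label{L:break}
Let $\eta$ be a collision. Let $\fU\subset\Qpre$ be a finite type open substack with affine diagonal and a separated good moduli space.
\begin{enumerate}
\item If $\fU\subset\fQ$ and $\fU$ contains $\xi_a$ and $\xi_{a'}$, no break lies strictly between $a$ and $a'$.
\item If $\fU$ contains $\fQ^+\cup\fQ^-$, then $\eta$ has no break.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $a<a'$ are integers. By (F3), the two limits extend to a map $\ST\to\fQ$. Its composite with $\fQ\to\fP^-$ is pulled back from $\Spec R$, since this holds off the origin and $\fP^-$ has finite diagonal. So we obtain a map
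\[
\Spec R[s,s']/(ss'-\pi)\longrightarrow Y
\]
extending $s^{a'-a}\cdot\xi_a$. By equivariance it sends the origin to a fixed point. Substituting $s=\pi^\delta$ with $0<\delta<1$ shows that this is the special point of every $\xi_{a''}$ with $a<a''<a'$. By Corollary~\ref{C:spin}, no such $a''$ is a break.

(2) By (F3), the limits $\xi_0$ and $\xi_{a_+}$ extend to a map $\ST\to\Qpre$. It suffices to show that the fibre over the origin lies in $\fQ$, as the argument for (1) then applies.

The curves are smooth away from one coordinate axis, and over the nonzero points of that axis they have one node. The smoothing parameter of any node of the central fibre vanishes along a curve in the base, which must be this axis. So the central fibre has exactly one node. Over the axis, the coarse family is thus the union of a family of $m$-tails and a $\bG_m$-equivariant family of smooth $(n+1)$-pointed curves of genus $g$. In particular the ampleness condition holds at the origin, and the lengths on the tail are at most $m$.

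The second family consists of stable curves, so it is a product $C\times\bA^1$ with trivial action on $C$. A general linear combination of the $s_j$ cuts out an invariant divisor on it which contains no fibre. Such a divisor is pulled back from $C$. So the lengths on $C$ at the origin are those of $\xi_{a_+}$, and are less than $m$.
\end{proof}

\begin{const}\label{C:collision}
Let $w\in W^s$, let $0\ne\varpi\in R$ have positive valuation, and let $\gamma\in G(K[x,x^{-1},(x-\varpi)^{-1}])$. Suppose $\gamma(x)w$ is regular on $\bA^1_K$, with basepoints at both $0$ and $\varpi$ whose lengths add up to $m$. Take a smooth $n$-pointed curve $C$ of genus $g$, and an \'etale coordinate $x$ centred at an unmarked point. Use $\gamma$ to glue the map $\gamma(x)w$, near the two points $x=0$ and $x=\varpi$ of $C_K$, to the constant map $w$ on their complement. The result is a collision $\eta$ of degree $m$.

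For $0<a<\val(\varpi)$, the blowup of $C_R$ along $(x,\pi^a)$, with the closure of the base divisor, is a limit of the image of $\eta$ in $\fP$. As $\iota$ is proper, it is the coarse curve of $\xi_a$. By Lemma~\ref{L:unique}, the tail of $\xi_a$ can be read off from any extension of $\gamma(\pi^ay)w$ to a map $\bA^1_R\to[W/G]$ whose special fibre lies generically in $X$.
\end{const}

\subsection{Non-Toral Stabilizers}

Let $\beta$ be a root of a reductive group, with coroot $\beta^\vee$ and root subgroups $\chi_{\pm\beta}$. Let $\lambda$ be a cocharacter of the same maximal torus with $j=\langle\beta,\lambda\rangle\ge0$. The identity
\[
\begin{pmatrix}1&1/y\\0&1\end{pmatrix}=
\begin{pmatrix}0&1\\-1&y\end{pmatrix}
\begin{pmatrix}y&0\\0&1/y\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
\]
in $SL_2$ gives, for a group element $\kappa(y)$ polynomial in $y$,
\begin{equation}\label{E:sl2}
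\chi_\beta(1/y)\,\lambda(y)=\lambda(y)\,\chi_\beta(y^{-1-j})=\kappa(y)\,(\lambda+\beta^\vee)(y)\,\chi_{-\beta}(y^{1+j}).
\end{equation}

\begin{prop}\label{P:nontoral}
Suppose the identity component of some stabilizer is not a torus. Then there are infinitely many $m$ such that, for $d=m$ and all $(g,n)$ with $2g-2+n\ge0$, some collision has a break.
\end{prop}
\begin{proof}
By Luna's theorem there is a point $v$ with closed orbit such that the reductive group $G_v^0$ is not a torus. The map $X\to X_0$ is proper and dominant, hence surjective. So $v\in\overline{Gw}$ for some $w\in W^s$. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Kem78}, after moving $v$ in its orbit, $v=\lim_{z\to0}\lambda(z)w$ for a cocharacter $\lambda$. This cocharacter lies in $G_v$. The point $v$ has infinite stabilizer, so it is unstable, and hence $m_1=\langle\theta,\lambda\rangle$ is positive.

Choose a maximal torus of $G_v$ containing $\lambda$, and a root $\beta$ of $G_v^0$ with $\langle\beta,\lambda\rangle\ge0$. For $\nu\ge2$ put $m=\nu m_1$ and
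\[
\gamma=\chi_\beta(1/y)\,\lambda\bigl(y^{\nu-1}(y-\pi)\bigr),\qquad x=\pi y .
\]
Embed $W$ in a representation of $G$. Then $\lambda(z)w-v$ is a polynomial divisible by $z$, while $\chi_\beta(1/y)$ fixes $v$ and has a pole of order independent of $\nu$. So for large $\nu$, the map $\gamma w$ is regular on $\Spec R[y]$. Over $K$ it has basepoints of lengths $(\nu-1)m_1$ and $m_1$, at $x=0$ and $x=\pi^2$. Construction~\ref{C:collision} gives a collision, and the tail $T$ of $\xi_1$ is $\chi_\beta(1/y)\lambda(y^\nu)w$.

Apply \eqref{E:sl2} to $\nu\lambda$. The type of $T$ is given by the weights of $\nu\lambda$ on $V$. The type of its $m$-point $p$ is given by those of $\nu\lambda+\beta^\vee$. The sum $|\cdot|^2$ of the squares of the weights on $V$ is a positive definite, Weyl invariant quadratic form. Hence
\[
e(p)-e(T)=|\nu\lambda+\beta^\vee|^2-|\nu\lambda|^2=\bigl(\nu\langle\beta,\lambda\rangle+1\bigr)|\beta^\vee|^2>0,
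\]
and $a=1$ is a break.
\end{proof}

\begin{thm}\label{T:dichotomy}
Conditions (1)--(4) of Theorem A are equivalent.
\end{thm}
\begin{proof}
Condition (4) implies (2) by Proposition~\ref{P:toral} and Theorems~\ref{T:criterion} and~\ref{T:theta}. Condition (2) implies (1) and, by Proposition~\ref{P:proper}, also (3). If (4) fails, Proposition~\ref{P:nontoral} gives a collision with a break. Then (1) fails by Theorem~\ref{T:criterion}, and (3) fails by Lemma~\ref{L:break}(2).
\end{proof}

\section{The Shortest Factorization for Grassmannians}\label{S:grass}

Let $G=GL_r$ act on $r\times N'$ matrices, with $\theta=\det$ and $V=\bC^r\oplus\det^{-1}$. We keep the hypotheses of Theorem C. The types of $m$-tails and $m$-points have the form $(\lambda,-m)$, where $\lambda$ is a partition of $m$ with at most $r$ parts. We refer to $\lambda$ as the type, and order types by dominance. Let $h$ be the number of elements in a longest chain. Note that $h\ge2$.

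We use an elementary fact about a linear $\bG_m$-action on a projective space. Let $\xi$ be an $R$-point. Comparing valuations of homogeneous coordinates shows:
\begin{enumerate}
\item[$(*)$] The special point of $\pi^\delta\xi$ changes at only finitely many values of $\delta$, all rational. For small $\delta>0$ it is the limit as $\tau\to0$ of the special point of $\xi$. For large $\delta$ it is a specialization of the limit as $\tau\to0$ of the generic point of $\xi$.
\end{enumerate}

\subsection{The Lower Bound}

\begin{prop}\label{P:lower}
There is a collision with at least $h-1$ breaks. Consequently $\fQ$ has no good moduli space, there is no open substack as in Theorem A(3), and every factorization has length at least $h$.
\end{prop}
\begin{proof}
Let $\lambda^1<\dots<\lambda^h$ be a longest chain. Consecutive terms differ by moving one box to an earlier row. So $\lambda^{j+1}=\lambda^j+\beta_j^\vee$ for a root $\beta_j$ with $n_j=\langle\beta_j,\lambda^j\rangle\ge0$. Put $g_j(x)=\chi_{-\beta_j}(x^{1+n_j})$, and note that $g_j(0)=1$.

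Fix $w\in W^s$. For a polynomial $r\times r$ matrix $\gamma(x)$ with determinant of degree $m$, let $[\gamma]$ be its row module. This is a point of the Quot scheme of colength $m$ submodules of $\cO_{\bA^1}^r$, and it determines the quasimap $\gamma w$ up to isomorphism. The group $\bG_m$ acts on this quasi-projective scheme by $\gamma(x)\mapsto\gamma(\tau x)$. By \eqref{E:sl2}, the point
\[
z_j=[x^{\lambda^{j+1}}g_j(x)]=[x^{\lambda^j}\chi_{\beta_j}(x^{-1-n_j})]
\]
gives a constant tail of type $\lambda^j$ whose $m$-point has type $\lambda^{j+1}$. This tail does not spin. The second expression shows that $\tau\cdot z_j\to[x^{\lambda^j}]$ as $\tau\to\infty$.

By descending induction we construct matrices $\gamma_j$ over $K[x]$ with three properties:
\begin{itemize}
\item $\det\gamma_j$ is a nonzero multiple of $x^{m-1}(x-\varpi)$, with $0<\val(\varpi)<\infty$;
\item $[\gamma_j]$ specializes to $[x^{\lambda^j}]$;
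\item for $j\le i<h$, there is $a$ with $0<a<\val(\varpi)$ such that $\pi^a\cdot[\gamma_j]$ specializes to $z_i$.
\end{itemize}
For $\gamma_h$, take $x^{\lambda^h}$ and replace one factor $x$ by $x-\pi$. Given $\gamma_{j+1}$, the point $[\gamma_{j+1}g_j]$ specializes to $z_j$. It still has the third property for $i>j$, because $g_j(\pi^ax)$ specializes to $1$ when $a>0$. By $(*)$, the matrix $\gamma_j(x)=(\gamma_{j+1}g_j)(\pi^{-\delta}x)$ has all three properties for small rational $\delta>0$.

Apply Construction~\ref{C:collision} to $\gamma_1$, and add $d-m$ fixed basepoints of length one elsewhere on the curve. This gives a collision with breaks $a_1<\dots<a_{h-1}$. The first two consequences follow from Theorem~\ref{T:criterion} and Lemma~\ref{L:break}(2).

Given a factorization of length $\ell$, each $\fV_j$ contains a limit $\xi_{a'_j}$ by (F3). Here $a'_0=0$ and $a'_\ell=a_+$. By Lemma~\ref{L:break}(1), no break lies strictly between $a'_{j-1}$ and $a'_j$. By induction, $a'_j\le a_j<a_+$ for $1\le j\le\min(\ell,h-1)$. So $\ell\ge h$.
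\end{proof}

\subsection{The Upper Bound}

Let $\rk(\lambda)\in\{1,\dots,h\}$ be the number of elements in a longest chain with maximum $\lambda$. This function is strictly increasing. For $c\in\bQ$, let $\fU^c\subset\fQ$ be the locus where every $m$-tail has type of rank at most $c$, and every $m$-point has type of rank at least $c$.

\begin{prop}\label{P:upper}
Each $\fU^c$ is open and has a proper good moduli space. The values $c=\frac12,1,\frac32,\dots,h+\frac12$ give a factorization of length $h$.
\end{prop}
\begin{proof}
The second statement follows from the first. Work in a chart $Y$, and let $U\subset Y$ be the locus given by $\fU^c$.

\emph{Step 1: semicontinuity.} On $\{t_i=0\}$, the type of $T_i$ can only increase under specialization, being the splitting type of a bundle on $\bP^1$. On $\{b_i=0\}$, the type of $p_i$ can only decrease. Indeed, the sum of its $j$ smallest parts is the common vanishing order of the $j\times j$ minors of $u$. So $U$ is open. Passing to the limit $\tau_i\to\infty$ also shows that the type of a constant tail is at most that of its $m$-point.

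\emph{Step 2: a good quotient.} Let $\xi$ have closed orbit in $U$. If $T_i(\xi)$ spins, let $c_i$ be its energy. Otherwise choose $c_i$ with $e(T_i(\xi))<c_i<e(p_i(\xi))$, omitting an inequality when the tail or point is absent. Twist $\cD$ by the rational character $-(c_1,\dots,c_k)$. As in \eqref{E:HM}, its semistable locus is
\[
Y'=\{e(T_i)\le c_i\le e(p_i)\text{ for all }i\},
\]
and $\xi$ has closed orbit in $Y'$. So $\xi$ has an invariant affine neighbourhood $O\subset U\cap Y'$ which is saturated in $Y'$. By Step 1 we may shrink $O$ so that the following holds on it: $T_i$ is present only if $T_i(\xi)$ is, and has type at most that of $T_i(\xi)$; and $p_i$ is present only if $p_i(\xi)$ is, and has type at least that of $p_i(\xi)$.

We claim that $O$ contains the closure in $U$ of each of its orbits. Every point of such a closure is the limit of some $\xi'\in O$ under a cocharacter $\rho$. If $\rho_i<0$, then $T_i(\xi')$ has rank $c$, because the limit lies in $U$. The type of $T_i(\xi)$ is at least as large and has rank at most $c$, so the two types agree. Then the limit of $\xi$ as $\tau_i\to\infty$ lies in $U$. As the orbit of $\xi$ is closed, $T_i(\xi)$ spins, and so $e(T_i(\xi'))=c_i$. Symmetrically, $e(p_i(\xi'))=c_i$ if $\rho_i>0$. So the limit of $\xi'$ lies in $Y'$, and hence in $O$.

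These sets $O$ cover $U$. By the claim, the intersection of two of them is saturated in each. So their quotients glue to a good quotient $U\git\bT$.

\emph{Step 3: properness over $S$.} Let $\eta\in U(K)$ lie over an $R$-point of $S$. Up to $\bT(R)$, the $R$-points of $Y$ in its orbit are the $\xi_a=\pi^a\eta$ with $a\in\prod I_i$. Here $I_i\subset\bQ$ is the nonempty closed interval defined by $\val(t_i)+a_i\ge0$ and $\val(b_{ijl})\ge la_i$. The map $[U/\bT]\to U\git\bT$ is universally closed. So it suffices to show that some $\xi_a$ lies in $U$, and that all those in $U$ have the same special point in $U\git\bT$.

By Lemma~\ref{L:unique}, the types of $T_i$ and $p_i$ in the special fibre of $\xi_a$ depend only on $a_i$. By $(*)$ and Proposition~\ref{P:weights}, their ranks are the left and right limits at $a_i$ of a step function $\psi_i$. We set $\psi_i=-\infty$ to the left of $I_i$ and $\psi_i=+\infty$ to the right, matching the absence of $T_i$ or $p_i$ at the endpoints. By Step 1, $\psi_i$ is nondecreasing.

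The function $\psi_i$ takes a value at most $c$. This is clear if $I_i$ is bounded below. Otherwise $\eta$ has a tail $T_i$. By $(*)$, for $a_i\ll0$ the special fibre of $\xi_a$ is a specialization of a point with a spinning tail of the same type as $T_i(\eta)$. By Step 1, $\psi_i(a_i)\le c$. Symmetrically, $\psi_i$ takes a value at least $c$. Hence
\[
J_i=\{a_i:\psi_i(a_i-0)\le c\le\psi_i(a_i+0)\}
\]
is a nonempty interval, and $\xi_a$ lies in $U$ exactly when $a\in\prod J_i$. Along a segment in $\prod J_i$, the special point changes finitely many times by $(*)$. At each change, the nearby special points lie in the orbit closure of the one at the change. So the image in $U\git\bT$ is constant, and $U\git\bT$ is proper over $S$.

Finally, good quotients are unique and commute with \'etale base change. So the spaces $U\git\bT$ descend to a DM stack, proper over $\fP^-$. Its coarse space is a proper good moduli space for $\fU^c$.
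\end{proof}

\end{document}
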